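\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{On the Rigidity of Monge--Amp\`ere Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

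\section{Introduction}

The attainment problem of S.-W. Zhang asks when a nef line bundle of volume zero on a fibration over a curve has a smooth metric which is positive on the fibers and solves the homogeneous Monge--Amp\`ere equation.
We solve this problem for all fibered surfaces, and in every dimension when the fibers are of general type or are simply connected Calabi--Yau manifolds.

\subsection{Statements}

Let $C$ be a smooth connected projective curve over $\BC$. Let $f:X\to C$ be a smooth projective morphism with connected fibers of dimension $n\ge 1$, and let $L$ be an $f$-ample line bundle on $X$.
By a \emph{Monge--Amp\`ere metric} on $L$ we mean a smooth hermitian metric $h$ whose curvature form $\omega=c_1(L,h)$ is positive on every fiber and satisfies
$$\omega^{n+1}=0.$$
Such a form is semipositive, so the metric can exist only if $L$ is nef and $L^{n+1}=0$.
Zhang \cite{Zh} asks, as the main open question of that paper, which line bundles with these two properties have a Monge--Amp\`ere metric.

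The trivial solutions are the metrics on a product $F\times C$ pulled back from $F$, and their quotients by finite groups. Our main result says that there are no others unless the fibers carry holomorphic symmetric tensor fields.

\begin{thm}\label{main}
Assume that some fiber $F$ of $f$ satisfies
\begin{equation}\label{notensor}
H^0(F,\Sym^eT_F\otimes M)=0\qquad\text{for all } e\ge1,\ M\in\Pic^0(F).
\end{equation}
Then $L$ has a Monge--Amp\`ere metric if and only if there are a finite \'etale cover $C'\to C$ and a $C'$-isomorphism $X\times_CC'\simeq F\times C'$ under which the real Chern class of $L$ becomes the pull-back of that of $L|_F$.
\end{thm}

For surfaces this leads to a complete list.

\begin{thm}\label{surfaces}
Assume that $n=1$ and $L^2=0$, and let $g$ be the genus of the fibers.
\begin{enumerate}[(1)]
\item If $g=0$, then $L$ has a Monge--Amp\`ere metric if and only if $X=\BP(E)$ with $E$ polystable.
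\item If $g=1$, then $L$ always has a Monge--Amp\`ere metric.
\item If $g\ge2$, then $L$ has a Monge--Amp\`ere metric if and only if it is numerically proportional to $K_{X/C}$. In that case $f$ is isotrivial.
\end{enumerate}
\end{thm}

In particular, no line bundle on a Kodaira fibration has a Monge--Amp\`ere metric.

\begin{remark}
Condition (\ref{notensor}) holds in the following cases.
\begin{enumerate}[(1)]
\item $K_F$ is ample. The K\"ahler--Einstein metric on $F$ and a flat metric on $M$ give $\Sym^eT_F\otimes M$ negative mean curvature, so Bochner's vanishing theorem applies.
\item $F$ is simply connected with $c_1(F)=0$, by Kobayashi \cite{Ko}. This includes K3 surfaces and hyperk\"ahler manifolds.
\item $T_F$ is not pseudoeffective. This is so for every $F$ of general type by H\"oring--Peternell \cite{HP}, and for smooth hypersurfaces of degree at least $3$ and dimension at least $2$ by H\"oring--Liu--Shao \cite{HLS}.
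\end{enumerate}
The condition cannot be dropped, because of families of abelian varieties (Proposition \ref{abelian}). When $n\ge2$ and the fibers neither satisfy (\ref{notensor}) nor are abelian varieties, we do not obtain a necessary and sufficient criterion.
\end{remark}

\begin{remark}
Monge--Amp\`ere metrics are the geodesic-Einstein metrics of Feng--Liu--Wan \cite{FLW} with Einstein constant zero. By their work, such metrics minimize the height functional of \cite{Zh}.
Wan--Wang \cite{WW} studied the curvature of the base of a fibration with such a form, and the existence of such forms in terms of flat vector bundles and Higgs bundles.
On projective bundles, Hermitian--Einstein metrics give solutions, as noted in \cite{Zh}. Cases (1) and (2) of Theorem \ref{surfaces} are essentially classical and are included to complete the list.
\end{remark}

\begin{remark}
The metric is only assumed to be $C^\infty$. We assume neither real analyticity nor ergodicity of the foliation defined by $\omega$.
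\end{remark}

Theorem \ref{main} follows quickly from Theorem \ref{tensors} below, and the main tool for the latter is Theorem \ref{vanishing}. The two parts of the paper correspond to these two results.

\subsection{Sections along the leaves}

Part I (\S2--\S3) treats holomorphic vector bundles along the foliation defined by a Monge--Amp\`ere metric.
The kernel of $\omega$ is tangent to a smooth foliation by Riemann surfaces transverse to the fibers.
A smooth section of a holomorphic vector bundle is called \emph{leafwise holomorphic} if its restriction to every leaf is holomorphic.

We have to allow singularities in codimension two. Let $\Sigma\subset X$ be a closed algebraic subset of codimension at least two, and put $X^\circ=X\setminus\Sigma$.
Let $\pi:\wt X\to X$ be a birational morphism from a smooth projective variety which is an isomorphism over $X^\circ$.
For a nonzero torsion-free sheaf $W$ on $\wt X$, define
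$$\deg W=c_1(W)\cdot(\pi^*L)^n,\qquad \mu(W)=\deg W/\rank\,W,$$
and use the same notation on $X$.
We say that $W$ is \emph{stable} if $\mu(S)<\mu(W)$ for every nonzero subsheaf $S$ of smaller rank.
A section $s$ over $X^\circ$ of a vector bundle $W$ on $\wt X$ is called \emph{moderate} if, for a smooth metric on $W$ and some $N$,
$$|s(x)|=O\big(\mathrm{dist}(x,\Sigma)^{-N}\big).$$
The condition is empty if $\Sigma=\emptyset$.

\begin{thm}\label{vanishing}
Assume that $L$ has a Monge--Amp\`ere metric. Let $W$ be a tensor product of stable vector bundles on $\wt X$ with $\mu(W)<0$. Then every moderate leafwise holomorphic section of $W$ over $X^\circ$ is zero.
\end{thm}

The proof uses Hermitian--Einstein metrics for K\"ahler forms which collapse to $\omega$. The Chern--Weil identity behind L\"ubke's inequality \cite{Lu} bounds their curvature. As the leaves shrink, this bound forces the curvature along the leaves to tend to a negative constant in $L^1$.

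\subsection{Symmetric tensors}

Part II (\S4--\S6) applies Theorem \ref{vanishing} to the derivatives of the Kodaira--Spencer tensor.

\begin{thm}\label{tensors}
Assume that $L$ has a Monge--Amp\`ere metric. Then $K_{X/C}\cdot L^n\ge0$, and the following hold.
\begin{enumerate}[(1)]
\item If $K_{X/C}\cdot L^n=0$, then $(X,\omega)$ is the flat bundle associated to an action of $\pi_1(C)$ on a fiber $(F,\omega|_F)$ by holomorphic isometries.
\item If $K_{X/C}\cdot L^n>0$, then there is an integer $e\ge1$ such that every fiber $F$ has $H^0(F,\Sym^eT_F\otimes M)\neq0$ for some $M\in\Pic^0(F)$.
\end{enumerate}
\end{thm}

The inequality and (1) come from a known curvature formula; see \cite{BB, Bu}, and \cite{Be} for a closely related statement. The new assertion is (2). Its proof has two steps.

\subsubsection*{Higher Kodaira--Spencer tensors}

Write $T=T_{X/C}$. Differentiating the horizontal lift defined by $\omega$ in the antiholomorphic directions of the fibers gives leafwise holomorphic tensors
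$$\kappa_j\in C^\infty(X,\Sym^jT\otimes f^*K_C),\qquad j\ge2.$$
If all subsheaves of $T$ have negative degree, then $\kappa_j=0$ for large $j$ by Theorem \ref{vanishing}. The last nonzero $\kappa_j$ is then holomorphic. This already finishes the case $n=1$.
In Shimura's terminology \cite{Sh}, the horizontal lift is nearly holomorphic. The model for this behavior is the heat equation for theta functions, or Hitchin's connection \cite{Hi}, where $\kappa_2$ itself is holomorphic.

\subsubsection*{The flat part}

In general $T$ has a maximal subsheaf $G$ of degree zero, and Theorem \ref{vanishing} does not bound the number of derivatives in the directions of $G$.
We show that $G$ is totally geodesic. Its transverse derivative then satisfies a Riccati equation.
If this derivative is nilpotent, the tensors $\kappa_j$ still vanish for large $j$. If it is not, a coefficient of its characteristic polynomial gives the required section.

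\newpage
\part{Sections along the leaves}

Here we prove Theorem \ref{vanishing}. From now until the end of \S5, we fix a Monge--Amp\`ere metric on $L$ with curvature $\omega$.

\section{The Monge--Amp\`ere foliation}

This section contains the local computations. We first describe the foliation by commuting vector fields and define the tensors $\kappa_j$. Then we compute the curvature of $T$ along the leaves.
The foliation goes back to Bedford--Kalka \cite{BK}. The use of the derivatives of a potential as coordinates which are holomorphic on the leaves is taken from Semmes \cite{Se} and Donaldson \cite{Do}.

\subsection{Commuting vector fields}

Take local holomorphic coordinates $t,z^1,\dots,z^n$ on $X$, where $t$ is a coordinate on $C$. Write $\omega=i\partial\bar\partial\varphi$ with $\varphi$ real, and denote derivatives of $\varphi$ by subscripts.
The formula
$$\langle\xi,\xi'\rangle=-i\,\omega(\xi,\bar\xi')$$
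defines a hermitian metric on $T$ with matrix $(\varphi_{a\bar b})$. Let $(\varphi^{\bar ba})$ be the inverse matrix, and put
$$D^a=\sum_b\varphi^{\bar ba}\partial_{\bar b},\qquad H=-\varphi_t,\qquad V=\partial_t+\sum_a(D^aH)\,\partial_a.$$
Then $V$ is the lift of $\partial_t$ which is $\omega$-orthogonal to the fibers. The equation $\omega^{n+1}=0$ says that $\omega(V,\bar V)=0$. Thus $\iota_V\omega=0$, and $\omega$ is semipositive. In coordinates, the equation $\iota_{\bar V}\omega=0$ reads
\begin{equation}\label{kernel}
\bar V\varphi_a=0,\qquad \bar VH=0.
\end{equation}

\begin{lem}\label{commute}
The vector fields $\bar V,D^1,\dots,D^n$ commute with each other and form a frame of the $(0,1)$-tangent bundle of $X$. Moreover $[V,\bar V]=0$.
\end{lem}

\begin{proof}
The frame property is clear. The differentials of the functions $t,\bar t,z^a,\varphi_a$ span the complexified cotangent bundle, because $(\varphi_{a\bar b})$ is invertible.
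By (\ref{kernel}) and the relation $D^a\varphi_b=\delta^a_b$, each of $\bar V,D^1,\dots,D^n$ sends these functions to constants. Hence all their commutators vanish.
It follows that $\bar V(D^aH)=D^a\bar VH=0$. This identity and its conjugate give $[V,\bar V]=0$.
\end{proof}

Thus $V$ and $\bar V$ are tangent to a foliation by Riemann surfaces, and $t$ is a holomorphic coordinate on the leaves.
A smooth section $s$ of a holomorphic bundle is leafwise holomorphic if and only if $\bar\partial_{\bar V}s=0$.
Since $\omega$ is closed, its Lie derivatives along $V$ and $\bar V$ vanish.
For any $(1,1)$-form $\gamma$ we have
\begin{equation}\label{wedge}
\gamma\wedge\omega^n=\gamma(V,\bar V)\,dt\wedge d\bar t\wedge\omega^n.
\end{equation}
So this product depends only on the restriction of $\gamma$ to the leaves.

\subsection{Higher Kodaira--Spencer tensors}

Let $s$ be a smooth section of a holomorphic bundle $W$ on an open subset of $X$. Define a section of $W\otimes T$ by
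$$Ds=\sum_a\bar\partial_{D^a}s\otimes\partial_a.$$
This is the $\bar\partial$-operator of the fibers followed by the metric identification $\bar T^\vee\simeq T$, so it is independent of the coordinates.
For $y\in T^\vee$, write $D_ys$ for the contraction of $Ds$ with $y$. Then
\begin{equation}\label{Dy}
D_y=\bar\partial_{\bar\xi}\qquad\text{if } y=\langle\,\cdot\,,\xi\rangle,\quad \xi\in T.
\end{equation}
In holomorphic frames, the components of $D^js$ are $D^{a_1}\cdots D^{a_j}s$. Lemma \ref{commute} therefore gives the following.

\begin{lem}\label{D}
The tensor $D^js$ is a section of $W\otimes\Sym^jT$. If $s$ is leafwise holomorphic, so is $Ds$. If moreover $Ds=0$, then $s$ is holomorphic.
\end{lem}

The horizontal lift $V\otimes dt$ is a global leafwise holomorphic section of $T_X\otimes f^*K_C$. For $j\ge2$, put
$$\kappa_j=D^{j-1}(V\otimes dt)=\sum (D^{a_1}\cdots D^{a_j}H)\ \partial_{a_1}\otimes\cdots\otimes\partial_{a_j}\otimes dt.$$
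It is a leafwise holomorphic section of $\Sym^jT\otimes f^*K_C$ on all of $X$. The tensor $\kappa_2$ represents the Kodaira--Spencer classes of $f$.
In local computations we trivialize $K_C$ by $dt$ and view $\kappa_j$ as a symmetric multilinear form on $T^\vee$.

\subsection{Curvature along the leaves}

The brackets $[V,\cdot\,]$ and $[\bar V,\cdot\,]$ define a flat connection along the leaves on the bundle $T\oplus\bar T$ of vertical vectors. It preserves $\omega$. For a smooth section $\xi$ of $T$, decompose
$$[V,\xi]=\nabla_V\xi,\qquad [\bar V,\xi]=\nabla_{\bar V}\xi+A\xi,\qquad \nabla_V\xi,\ \nabla_{\bar V}\xi\in T,\quad A\xi\in\bar T.$$
In coordinates one finds that $\nabla_{\bar V}=\bar\partial_{\bar V}$ and that
\begin{equation}\label{A}
\overline{A\xi}=-\kappa_2(y,\,\cdot\,),\qquad y=\langle\,\cdot\,,\xi\rangle.
\end{equation}
Since $T$ and $\bar T$ are isotropic for $\omega$, the connection $\nabla$ preserves the metric. Hence it is the Chern connection of $T$ on each leaf.

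\begin{lem}\label{curvature}
Let $S$ be a holomorphic subbundle of $T$ on an open subset of $X$, with orthogonal projection $p:T\to S$. For a smooth section $\xi$ of $S$, the curvature $R^S$ of the induced metric satisfies
$$\langle R^S(V,\bar V)\xi,\xi\rangle=-|A\xi|^2-|(1-p)\nabla_V\xi|^2.$$
\end{lem}

\begin{proof}
By the usual formula for the curvature of a subbundle, it suffices to treat $S=T$.
Take the $T$-component of the identity $[V,[\bar V,\xi]]=[\bar V,[V,\xi]]$. It shows that $-R^T(V,\bar V)\xi$ is the $T$-component of $[V,A\xi]$.
Differentiating $\omega(A\xi,\bar\xi)=0$ along $V$, we get
$$\langle R^T(V,\bar V)\xi,\xi\rangle=i\,\omega([V,A\xi],\bar\xi)=-i\,\omega(A\xi,[V,\bar\xi])=-i\,\omega(A\xi,\overline{A\xi})=-|A\xi|^2.\qedhere$$
\end{proof}

\begin{cor}\label{flatcase}
We have $K_{X/C}\cdot L^n\ge0$, with equality if and only if $\kappa_2=0$. Moreover, Theorem \ref{tensors} (1) holds.
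\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{curvature} for $S=T$, together with (\ref{wedge}) and (\ref{A}).
If $\kappa_2=0$, then $V$ is holomorphic by Lemma \ref{D}. Its flow trivializes $X$ holomorphically over small discs in $C$. In these trivializations $\omega$ is pulled back from the fiber, since it is closed and $\iota_V\omega=0$.
\end{proof}

\section{The vanishing theorem}

In this section we first construct metrics on $W$ whose curvature along the leaves is almost constant. Theorem \ref{vanishing} then follows by integration by parts.

We write $\omega$ also for $\pi^*\omega$, and put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.
Let $\eta$ be the pull-back of a volume form of total mass one on $C$. Then $\eta\wedge\omega^n$ is a volume form on $X$ of total mass
$$\nu=L^n\cdot F>0.$$
Fix a K\"ahler form $\theta$ on $\wt X$. For $0<\epsilon\le1$ we have the K\"ahler form $\omega_\epsilon=\omega+\epsilon\theta$.

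\subsection{Collapsing Hermitian--Einstein metrics}

We use the theorem of Uhlenbeck--Yau \cite{UY}: a slope stable vector bundle on a compact K\"ahler manifold has a Hermitian--Einstein metric.

\begin{pro}\label{metrics}
Let $W=W_1\otimes\cdots\otimes W_k$ with each $W_i$ a stable vector bundle on $\wt X$. For all small $\epsilon>0$, there is a smooth metric on $W$ whose curvature $\Theta=\frac{i}{2\pi}R^W$ has the form
$$\Theta=a_\epsilon\,\eta\cdot\id+\Theta_0,$$
where the real numbers $a_\epsilon$ tend to $\mu(W)/\nu$ as $\epsilon\to0$, and
$$\int_{\wt X}|\Theta_0|\ \omega_\epsilon\wedge\omega^n=O(\sqrt\epsilon).$$
Here $|\Theta_0|$ is computed with this metric and with $\omega_\epsilon$.
\end{pro}

\begin{proof}
Denote by $\mu_\epsilon$ the slope with respect to $\omega_\epsilon$. We first check that $W_i$ is $\mu_\epsilon$-stable for small $\epsilon$.
Let $S\subset W_i$ be a nonzero subsheaf of smaller rank. Degrees are integers, so
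$$\mu(S)\le\mu(W_i)-(\rank\,W_i)^{-2}.$$
Embed $W_i$ into a direct sum of copies of a line bundle $N$. Then $\det S$ has a nonzero map to $N^{\otimes\rank S}$. Hence the numbers $\int c_1(S)\wedge\omega^{n-j}\wedge\theta^j$ are bounded above independently of $S$.
It follows that $\mu_\epsilon(S)\le\mu(S)+c\epsilon$ with $c$ independent of $S$. Since $\mu_\epsilon(W_i)\to\mu(W_i)$, stability follows.

The tensor product of Hermitian--Einstein metrics on the $W_i$ is a Hermitian--Einstein metric on $W$. Put
$$a_\epsilon=\mu_\epsilon(W)\Big/\int_{\wt X}\eta\wedge\omega_\epsilon^n.$$
Then $a_\epsilon\to\mu(W)/\nu$. After multiplying the metric by a positive function, obtained by solving a Poisson equation, we have
$$\Theta\wedge\omega_\epsilon^n=a_\epsilon\,\eta\wedge\omega_\epsilon^n\cdot\id.$$
Thus $\Theta_0=\Theta-a_\epsilon\eta\cdot\id$ is primitive. The pointwise Hodge--Riemann relation gives
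$$|\Theta_0|^2\,\omega_\epsilon^{n+1}=-c_n\,\tr(\Theta_0\wedge\Theta_0)\wedge\omega_\epsilon^{n-1}$$
with $c_n>0$ depending only on $n$.
The form $\tr(\Theta_0\wedge\Theta_0)$ represents the class $2\,\mathrm{ch}_2(W)-2a_\epsilon[\eta]c_1(W)$. Therefore
$$\int_{\wt X}|\Theta_0|^2\,\omega_\epsilon^{n+1}=O(1).$$
On the other hand, $\omega_\epsilon\wedge\omega^n\le\omega_\epsilon^{n+1}$ because $0\le\omega\le\omega_\epsilon$. Since $\omega^{n+1}=0$, we also have
$$\int_{\wt X}\omega_\epsilon\wedge\omega^n=\epsilon\int_{\wt X}\theta\wedge\omega^n.$$
The estimate now follows from the Cauchy--Schwarz inequality for the measure $\omega_\epsilon\wedge\omega^n$.
\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}

Let $s$ be a moderate leafwise holomorphic section of $W$. Fix $\epsilon$ so small that Proposition \ref{metrics} applies and $a_\epsilon<0$, and use the metric given there.
For $\delta>0$, put $\psi=\log(|s|^2+\delta)$. The standard inequality for holomorphic sections on a Riemann surface, combined with (\ref{wedge}), gives
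\begin{equation}\label{PL}
dd^c\psi\wedge\omega^n\ge-\frac{\langle\Theta s,s\rangle}{|s|^2+\delta}\wedge\omega^n\qquad\text{on } X^\circ.
\end{equation}

For small $r>0$, choose a smooth function $\chi_r:X\to[0,1]$ with $|dd^c\chi_r|=O(r^{-2})$. We require it to be $0$ at distance at most $r/4$ from $\Sigma$, and $1$ at distance at least $r$.
The $r$-neighborhood of $\Sigma$ has volume $O(r^4)$. On the support of $dd^c\chi_r$ we have $\psi=O(|\log r|)$, since $s$ is moderate. By Stokes' formula,
$$\int_X\chi_r\,dd^c\psi\wedge\omega^n=\int_X\psi\,dd^c\chi_r\wedge\omega^n=O(r^2|\log r|).$$
The right-hand side of (\ref{PL}) is a bounded form on $\wt X$. Multiply (\ref{PL}) by $\chi_r$, integrate, and let $r\to0$. We obtain
$$0\le\int\frac{\langle\Theta s,s\rangle}{|s|^2+\delta}\wedge\omega^n
\le a_\epsilon\int\frac{|s|^2}{|s|^2+\delta}\,\eta\wedge\omega^n+\int|\Theta_0|\,\omega_\epsilon\wedge\omega^n.$$
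Letting $\delta\to0$ gives
$$|a_\epsilon|\int_{\{s\ne0\}}\eta\wedge\omega^n=O(\sqrt\epsilon).$$
The open set $\{s\ne0\}$ does not depend on $\epsilon$, and $|a_\epsilon|$ has a positive limit. So this set has volume zero and is empty. This proves Theorem \ref{vanishing}.

\medskip
We say that a vector bundle on $\wt X$ has \emph{negative slopes} if it has a filtration by subbundles in which every graded piece is a tensor product of stable bundles and has negative slope. Applying the theorem to the graded pieces one after another, we get the form in which it will be used.

\begin{cor}\label{negative}
A vector bundle on $\wt X$ with negative slopes has no nonzero moderate leafwise holomorphic section over $X^\circ$.
\end{cor}

\newpage
\part{Symmetric tensors}

We now prove Theorem \ref{tensors} (2), and deduce Theorems \ref{main} and \ref{surfaces}. In \S4 and \S5 we assume that $K_{X/C}\cdot L^n>0$. Equivalently, $\kappa_2\neq0$.

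\section{The flat part}

In this section we define the subsheaf $G\subset T$. We show that it is flat along the leaves and totally geodesic in the fibers, and we introduce its transverse derivative.

\subsection{The slope filtration}

On the subsheaves of a torsion-free sheaf on $X$, the degree is integer valued and bounded above, as in the proof of Proposition \ref{metrics}. It does not decrease under saturation, because $L$ is nef.
Hence there is a saturated subsheaf of maximal slope, and one of minimal rank among these is stable. Repeating this choice in the quotients, we get a filtration
$$0=T_0\subset T_1\subset\cdots\subset T_l=T$$
whose graded pieces are torsion-free and stable, with slopes $\lambda_1\ge\cdots\ge\lambda_l$.

Let $\Sigma$ be the locus where some graded piece is not locally free. It has codimension at least two.
The filtration defines a section of a flag bundle of $T$ over $X^\circ$. Let $\pi:\wt X\to X$ be a resolution of the closure of this section which is an isomorphism over $X^\circ$. Then the filtration extends to a filtration of $\pi^*T$ by subbundles $\wt T_i$.
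An exceptional divisor of $\pi$ has degree zero, since its image has dimension less than $n$. So the degree of a sheaf on $\wt X$ depends only on its restriction to $X^\circ$. In particular, $\wt T_i/\wt T_{i-1}$ is stable of slope $\lambda_i$.

The metric of $T$ induces a smooth metric on each $\wt T_i$, and we can compute $\deg\wt T_i$ by Lemma \ref{curvature} and (\ref{wedge}). This shows that $\lambda_1\le0$.
Let $k\ge0$ be the number of indices with $\lambda_i=0$, and put
$$G=\wt T_k,\qquad Q=\pi^*T/G.$$
We allow $G=0$. Since $\deg T<0$, we have $Q\ne0$ and $\lambda_{k+1}<0$.
Fix an integer $m\ge0$ with
$$(m+1)\lambda_{k+1}+\nu\deg K_C<0.$$
Then for all $a,b\ge0$, the bundles
\begin{equation}\label{list}
Q^{\otimes(m+1)}\otimes\pi^*(T^{\otimes a}\otimes f^*K_C),\qquad Q\otimes G^{\otimes a}\otimes(G^\vee)^{\otimes b}
\end{equation}
have negative slopes.

From now on we work on $X^\circ$, where $G\subset T$ and $Q^\vee\subset T^\vee$ are holomorphic subbundles. Corollary \ref{negative} for the first bundle in (\ref{list}) gives the following bound.

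\begin{pro}\label{qdegree}
We have $\kappa_j(y_1,\dots,y_j)=0$ whenever more than $m$ of the covectors $y_i$ lie in $Q^\vee$.
\end{pro}

\subsection{The orthogonal projection}

Let $B\subset T$ be the orthogonal complement of $G$, and let $p:T\to G$ be the orthogonal projection. Denote its transpose by
$$\rho:G^\vee\longrightarrow T^\vee.$$
Thus $\rho$ is a smooth splitting of the restriction map $T^\vee\to G^\vee$. Its image consists of the covectors $\langle\,\cdot\,,\xi\rangle$ with $\xi\in G$.

All derivatives of $p$, viewed as an endomorphism of $T$, are moderate. Indeed, near any point of $X$, the subbundle $G$ has a holomorphic Pl\"ucker vector $\zeta$ vanishing only on $\Sigma$. The entries of $p$ are smooth functions divided by $|\zeta|^2$. By the \L ojasiewicz inequality, $|\zeta|$ is bounded below by a constant times a power of the distance to $\Sigma$.
Consequently all the tensors built from $p$ below are moderate.

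\begin{lem}\label{flat}
The bundle $G$ is preserved by $[V,\cdot\,]$ and $[\bar V,\cdot\,]$. The map $\rho$ is leafwise holomorphic, and
$$\kappa_2(\rho v,\,\cdot\,)=0,\qquad v\in G^\vee.$$
\end{lem}

\begin{proof}
Since $\deg G=0$, both terms in Lemma \ref{curvature} vanish identically for $S=G$. Thus $A|_G=0$, and $\nabla_V$ preserves $G$. The operator $\nabla_{\bar V}=\bar\partial_{\bar V}$ preserves $G$ as well. This proves the first assertion, and the last one follows from (\ref{A}).
Since $\nabla$ is a metric connection preserving $G$, it commutes with $p$. Hence $\bar\partial_{\bar V}p=0$.
\end{proof}

\begin{pro}\label{geodesic}
For every $u\in G^\vee$, we have $D_{\rho u}\,\rho=0$.
\end{pro}

\begin{proof}
The bundle $B\oplus\bar B$ is the $\omega$-orthogonal complement of $G\oplus\bar G$ in $T\oplus\bar T$. By Lemma \ref{flat} and its conjugate, it is preserved by $[\bar V,\cdot\,]$.
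For smooth sections $\xi,\xi'$ of $G$ and $b$ of $B\oplus\bar B$, the expression $\omega(\xi',[\xi,b])$ is tensorial, because $\omega(\xi',\xi)=\omega(\xi',b)=0$.
So we can define $\sigma(\xi,\xi')\in B\oplus\bar B$ by
\begin{equation}\label{sigma}
\omega(\sigma(\xi,\xi'),b)=\omega(\xi',[\xi,b]),\qquad b\in B\oplus\bar B.
\end{equation}
If $b$ is a section of $B$, then $[\xi,b]\in T$ and the right-hand side is zero. Hence $\sigma(\xi,\xi')\in B$.

Take $\xi$ and $\xi'$ holomorphic. Then $[\bar V,\xi]=A\xi=0$, and likewise $[\bar V,\xi']=0$. Differentiate (\ref{sigma}) along $\bar V$ and use the Jacobi identity. This gives
$$\omega([\bar V,\sigma(\xi,\xi')],b)+\omega(\sigma(\xi,\xi'),[\bar V,b])=\omega(\xi',[\xi,[\bar V,b]]).$$
The last two terms are equal by (\ref{sigma}) for $[\bar V,b]$. Thus $[\bar V,\sigma(\xi,\xi')]=0$, and in particular $\sigma(\xi,\xi')$ is a leafwise holomorphic section of $T$.

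It follows that $\sigma$ defines a moderate leafwise holomorphic section of $Q\otimes G^\vee\otimes G^\vee$. This section vanishes by Corollary \ref{negative} and (\ref{list}). Since $B$ maps isomorphically onto $Q$, we get $\sigma=0$.

The conjugate of (\ref{sigma}) now says that $\omega([\bar\xi,b],\bar\xi')=0$ for all sections $b$ of $B$. The $T$-component of $[\bar\xi,b]$ is $\bar\partial_{\bar\xi}b$, so $\bar\partial_{\bar\xi}$ preserves $B$. It also preserves the holomorphic subbundle $G$. Hence $\bar\partial_{\bar\xi}p=0$ for $\xi\in G$, which is the assertion by (\ref{Dy}).
\end{proof}

\subsection{The transverse derivative}

The composition of $\rho$ with the restriction map $T^\vee\to G^\vee$ is the identity. So $(D_y\rho)v$ lies in $Q^\vee$ for all $y\in T^\vee$ and $v\in G^\vee$. Define
$$\beta_v\in\End(Q^\vee),\qquad \beta_v(q)=(D_q\rho)v,\qquad v\in G^\vee,\quad q\in Q^\vee,$$
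and expand
$$P(v)=\det(1+\beta_v)=1+P_1(v)+P_2(v)+\cdots$$
into homogeneous polynomials in $v$. By Lemmas \ref{D} and \ref{flat}, each $P_j$ is a leafwise holomorphic section of $\Sym^jG$.

\begin{lem}\label{Pq}
For $q\in Q^\vee$, we have $D_qP_j=0$.
\end{lem}

\begin{proof}
The image of $DP_j$ in $\Sym^jG\otimes Q$ is moderate and leafwise holomorphic. It vanishes by Corollary \ref{negative} and (\ref{list}).
\end{proof}

\section{Construction of the tensors}

In this section we rewrite the identities of \S4 as equations between formal power series. We then prove Theorem \ref{tensors} (2) in two cases, according to whether $P$ is identically $1$.

\subsection{Formal Taylor series}

Fix a point $x\in X^\circ$. For a smooth section $s$ of a holomorphic bundle $W$ near $x$, define a formal power series on $T_x^\vee$ with values in $W_x$ by
$$\wh s(y)=\sum_{j\ge0}\frac1{j!}\,(D^js)_x(y,\dots,y).$$
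The $D^a$ are commuting derivations which annihilate holomorphic functions. So the map $s\mapsto\wh s$ is compatible with tensor products and with holomorphic bundle maps, and it turns $D$ into differentiation in $y$. No convergence will be needed.

Put
$$\mathcal H(y)=\sum_{j\ge2}\frac1{j!}\,(\kappa_j)_x(y,\dots,y).$$
Its Hessian is $\wh\kappa_2$. Use the decomposition $T_x^\vee=Q_x^\vee\oplus\rho_x(G_x^\vee)$ to write $y=(q,u)$. Then
$$\wh\rho\,v=(r(q,u)v,\ v),\qquad v\in G_x^\vee,$$
where $r$ is a power series with values in $\mathrm{Hom}(G_x^\vee,Q_x^\vee)$ and $r(0,0)=0$. The series $\wh\beta_v$ is the Jacobian matrix of $r(q,u)v$ with respect to $q$.

View $\wh\rho\,v$ as a formal vector field $Y_v$ on $T_x^\vee$. Lemma \ref{flat} and Proposition \ref{geodesic} become
\begin{equation}\label{formal}
Y_v(\mathcal H')=0,\qquad Y_v(r)=0,\qquad v\in G_x^\vee.
\end{equation}
Here $\mathcal H'$ is the vector of the $n$ partial derivatives of $\mathcal H$. Proposition \ref{qdegree} says that $\mathcal H$ has degree at most $m$ in $q$.

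\subsection{The nilpotent case}

\begin{pro}\label{nilpotent}
Assume that $P=1$ on $X^\circ$. Then $\kappa_e$ is a nonzero holomorphic section of $\Sym^eT\otimes f^*K_C$ for some $e\ge2$.
\end{pro}

\begin{proof}
Fix $x$ as above, and let $\tau$ be a new variable. The operator $\exp(\tau Y_v)$ is a continuous ring automorphism of $\BC[[q,u,\tau]]$.
By (\ref{formal}) it fixes $\mathcal H'$, and it sends $(q,u)$ to $(q+\tau r(q,u)v,\ u+\tau v)$. Setting $u=0$ gives
$$\mathcal H'(q+\tau r(q,0)v,\ \tau v)=\mathcal H'(q,0).$$
This holds for every $v\in G_x^\vee$. Hence, as power series in $(q,u)$,
\begin{equation}\label{ruled}
\mathcal H'(\Psi(q),u)=\mathcal H'(q,0),\qquad \Psi(q)=q+r(q,0)u.
\end{equation}

Regard $\Psi$ as a formal map in $q$ with coefficients in the polynomial ring $\BC[u]$. It has no constant term, and its coefficients have degree at most one in $u$.
Its linear part is $1+\beta_u$, evaluated at $x$. This matrix has determinant $P(u)=1$, so its inverse has polynomial entries of degree less than $n$.
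Therefore $\Psi$ has a formal inverse over $\BC[u]$. The terms of degree $j$ of $\Psi^{-1}$ are universal polynomials in the entries of $(1+\beta_u)^{-1}$ and the coefficients of the terms of degree at most $j$ of $\Psi$. Their degree in $u$ is thus bounded in terms of $j$ and $n$.

By (\ref{ruled}),
$$\mathcal H'(q,u)=\mathcal H'(\Psi^{-1}(q),0).$$
So the terms of $\mathcal H'$ of degree $j$ in $q$ are polynomials in $u$ of degree bounded in terms of $j$ and $n$. Only $j\le m$ occurs. Hence $\mathcal H$ is a polynomial whose degree is bounded independently of $x$.

It follows that $\kappa_j=0$ for all large $j$, on $X^\circ$ and then on $X$ by continuity. Since $\kappa_2\neq0$, there is a largest $e\ge2$ with $\kappa_e\neq0$. Then $D\kappa_e=0$, and $\kappa_e$ is holomorphic by Lemma \ref{D}.
\end{proof}

\subsection{The remaining case}

\begin{lem}\label{riccati}
Let $y\in T^\vee$ have restriction $u\in G^\vee$. Then
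$$(D_yP)(v)=-P_1(u)P(v)+(\partial_uP)(v),\qquad v\in G^\vee,$$
where $\partial_uP$ is the derivative of the polynomial $P$ in the direction $u$.
\end{lem}

\begin{proof}
By Lemma \ref{Pq}, we may assume that $y=\rho u$. Fix $x$ and two vectors $u,v\in G_x^\vee$. Differentiating the identity $Y_u(rv)=0$ with respect to $q$ gives the Riccati equation
$$Y_u(\wh\beta_v)+\wh\beta_v\wh\beta_u=0.$$
Its constant term is $(D_{\rho u}\beta)_v=-\beta_v\beta_u$. When $1+\beta_v$ is invertible, we deduce that
\begin{align*}
(D_{\rho u}P)(v)&=-P(v)\,\tr\big((1+\beta_v)^{-1}\beta_v\beta_u\big)\\
&=-P(v)\,\tr\,\beta_u+P(v)\,\tr\big((1+\beta_v)^{-1}\beta_u\big).
\end{align*}
This is the stated formula. It holds for all $v$, since both sides are polynomials in $v$.
\end{proof}

\begin{pro}\label{nonnilpotent}
Assume that $P$ is not identically $1$, and let $e\ge1$ be the largest index with $P_e\ne0$ on $X^\circ$. Then infinitely many fibers $F$ have $H^0(F,\Sym^eT_F\otimes M)\ne0$ for some $M\in\Pic^0(F)$.
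\end{pro}

\begin{proof}
The open set $\{P_e\ne0\}$ meets infinitely many fibers $F$. For all but finitely many of them, $\Sigma\cap F$ has codimension at least two in $F$. Fix such a fiber and put $F^\circ=F\setminus\Sigma$.

View $P_j$ as a section of $\Sym^jT$, and write $P_1=\sum P_1^a\partial_a$. Let $\vartheta$ be the $(0,1)$-form on $F^\circ$ corresponding to $P_1$ under the metric, so that $\vartheta(D^a)=P_1^a$.
The part of degree one in $v$ of Lemma \ref{riccati} is
$$(D_yP_1)(v)=-P_1(u)P_1(v)+(\partial_uP_2)(v).$$
It is symmetric in $u$ and $v$, so $D^aP_1^b=D^bP_1^a$. Since the $D^a$ commute, this means that $\bar\partial\vartheta=0$.
As $P_{e+1}=0$, the part of degree $e$ of Lemma \ref{riccati} is
$$\bar\partial P_e+\vartheta\otimes P_e=0\qquad\text{on } F^\circ.$$
Let $M^\circ$ be the trivial smooth line bundle on $F^\circ$ with the holomorphic structure $\bar\partial+\vartheta$. We have shown that $P_e$ is a nonzero holomorphic section of $\Sym^eT_F\otimes M^\circ$ on $F^\circ$.

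It remains to extend $M^\circ$. In a rational frame of $\Sym^eT_F$, the ratios of the components of $P_e$ are meromorphic functions on $F^\circ$. By Levi's theorem they extend to $F$, so they are rational.
Hence there is a saturated subsheaf $N\subset\Sym^eT_F$ of rank one such that $P_e$ is a section of $N\otimes M^\circ$. The sheaf $N$ is reflexive, so it is a line bundle.
By the Remmert--Stein theorem, the divisor of this section extends to an effective divisor $Z$ on $F$. Then $M=N^{-1}(Z)$ extends $M^\circ$.
The restriction map $H^2(F,\BZ)\to H^2(F^\circ,\BZ)$ is injective, because $F\setminus F^\circ$ has real codimension at least four. Thus $c_1(M)=0$ and $M\in\Pic^0(F)$.
Finally, $\Sym^eT_F\otimes M$ contains $N\otimes M=\mathcal O_F(Z)$, which has a nonzero section.
\end{proof}

\subsection{Proof of Theorem \ref{tensors}}

The inequality and assertion (1) were proved in Corollary \ref{flatcase}.
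Assume that $K_{X/C}\cdot L^n>0$. Propositions \ref{nilpotent} and \ref{nonnilpotent} give an integer $e\ge1$ for which the conclusion of (2) holds for infinitely many fibers.
By semicontinuity, the pairs $(F,M)$ with $H^0(F,\Sym^eT_F\otimes M)\ne0$ form a closed subset of $\Pic^0_{X/C}$. This scheme is proper over $C$. So the image of that subset in $C$ is closed and infinite, and hence is all of $C$. This proves (2).

\section{The attainment problem}

We now drop the assumption that a Monge--Amp\`ere metric is given. We prove Theorem \ref{main}, recall the classical construction for abelian fibers, and combine the two to treat surfaces.

\subsection{Proof of Theorem \ref{main}}

Assume that $L$ has a Monge--Amp\`ere metric. Condition (\ref{notensor}) excludes case (2) of Theorem \ref{tensors}, so we are in case (1).
The holomorphic isometries of $(F,\omega|_F)$ form a compact Lie group. Its Lie algebra embeds into $H^0(F,T_F)$, which is zero by (\ref{notensor}). So this group is finite.
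Let $C'\to C$ be the finite \'etale cover on which the monodromy is trivial. Then $X\times_CC'\simeq F\times C'$, and $\omega$ becomes the pull-back of $\omega|_F$.

Conversely, assume that a cover $C'$ as in the theorem exists. We may take it to be Galois, with group $\Gamma$.
The automorphism group of $F$ is discrete, so $\Gamma$ acts diagonally on $F\times C'$. Its action on $F$ preserves the real class $c_1(L|_F)$.
By averaging, choose a $\Gamma$-invariant K\"ahler form in this class. Its pull-back to $F\times C'$ descends to a form $\omega$ on $X$ which is positive on the fibers and satisfies $\omega^{n+1}=0$.
Pull-back by a finite cover is injective on real cohomology, so $\omega$ represents $c_1(L)$. By the $\partial\bar\partial$-lemma, it is the curvature of a metric on $L$.

\subsection{Abelian fibers}

\begin{pro}\label{abelian}
If the fibers of $f$ are abelian varieties and $L^{n+1}=0$, then $L$ has a Monge--Amp\`ere metric.
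\end{pro}

\begin{proof}
Over a small disc $U\subset C$, choose a section of $f$ and write
$$X_U=(U\times\BC^n)/(\Delta\BZ^n+Z(t)\BZ^n).$$
Here $\Delta$ is the type of the polarization, and $Z$ is a holomorphic map to the Siegel upper half space.
The classical theta bundle of this polarization has the metric with weight
$$\exp\big(-2\pi\,{}^t(\mathrm{Im}\,z)(\mathrm{Im}\,Z)^{-1}(\mathrm{Im}\,z)\big);$$
see \cite{BL}. In the real coordinates $a,b\in\BR^n$ given by $z=a+Z(t)b$, its curvature is a constant form in $da$ and $db$.
The polarization is an isogeny onto the dual family, so $L|_{X_U}$ is a translate of the theta bundle by a holomorphic section.
Thus $L|_{X_U}$ has a metric whose curvature $\omega_U$ is positive and translation invariant on the fibers, and satisfies $\omega_U^{n+1}=0$.

Two such local metrics have the same curvature on each fiber, so their ratio is a function on the base. Gluing them by a partition of unity on $C$, we get a metric on $L$ whose curvature is locally $\omega=\omega_U+f^*\gamma_U$.
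The identity $\omega^{n+1}=(n+1)f^*\gamma_U\wedge\omega^n$ shows that the forms $\gamma_U$ glue to a form $\gamma$ on $C$. Since $L^{n+1}=0$, we have $\int_C\gamma=0$. Hence $\gamma=dd^c\psi$ for a real function $\psi$ on $C$.
After multiplying the metric by $e^{\psi\circ f}$, its curvature is $\omega_U$ on each $X_U$.
\end{proof}

\subsection{Proof of Theorem \ref{surfaces}}

Let $g=0$, and write $X=\BP(E)$. The $f$-ample numerical classes of square zero are the positive multiples of $-K_{X/C}$. So $K_{X/C}\cdot L=0$.
If a Monge--Amp\`ere metric exists, Theorem \ref{tensors} (1) shows that $X$ is a flat bundle with monodromy in a compact subgroup of $\mathrm{PGL}_2(\BC)$. This subgroup is conjugate into $\mathrm{PU}(2)$.
Conversely, on such a flat bundle a multiple of the Fubini--Study form gives a Monge--Amp\`ere metric on $L$.
By Narasimhan--Seshadri \cite{NS}, the bundle $\BP(E)$ has a flat $\mathrm{PU}(2)$-structure if and only if $E$ is polystable. This proves (1).

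Assertion (2) is the case $n=1$ of Proposition \ref{abelian}.

Let $g\ge2$. Then (\ref{notensor}) holds for degree reasons. If a Monge--Amp\`ere metric exists, Theorem \ref{main} shows that $f$ is isotrivial and that $L$ is numerically proportional to $K_{X/C}$.
Conversely, if $L$ is numerically proportional to $K_{X/C}$, then $K_{X/C}^2=0$. By Arakelov \cite{Ar}, a non-isotrivial family has $K_{X/C}^2>0$. So $f$ is isotrivial, and it becomes a product $F\times C'$ on a finite \'etale cover.
There $K_{X/C}$ is pulled back from $F$, and so is the real Chern class of $L$. Theorem \ref{main} now gives the metric. This proves (3).

\end{document}
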